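\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{subthm}{Theorem}
\renewcommand{\thesubthm}{C\arabic{subthm}}

\titleformat{\section}{\Large\bfseries\filcenter}{\thesection.}{1em}{}

\title{Lefschetz numbers, and genus-two L-space knots in the Poincar\'e sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

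\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Reinoso's classification of genus-two L-space knots in the Poincar\'e sphere, and of the fixed point theorem behind it. In place of train tracks and folding automata, we use the Lefschetz formula on an auxiliary sphere and Brouwer's lemma on plane homeomorphisms. The dynamical argument works in every integer homology sphere, so it also reproves the theorem of Farber--Reinoso--Wang that the cinquefoil is the only genus-two L-space knot in $S^3$.
\end{abstract}

\section{Introduction}

The Poincar\'e sphere $\PP=\Sigma(2,3,5)$ is, like $S^3$, both an integer homology sphere and a Heegaard Floer L-space. A knot in either manifold is an \textit{L-space knot} if some non-trivial surgery on it is again an L-space. Farber--Reinoso--Wang \cite{FRW} determined the L-space knots of genus two in $S^3$, and Reinoso \cite{Rei} did the same in $\PP$. The purpose of this paper is to give a simpler proof of Reinoso's results.

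Let $\KK\subset\PP$ be the exceptional fiber of order three. Its exterior is irreducible, and is Seifert-fibered over a disk with cone points of orders 2 and 5, so $\KK$ has lens space surgeries. It is also the lift of the axis of the 5-braid $(\sigma_1\sigma_2\sigma_3\sigma_4)^3$ to the double cover branched along the braid closure, so it is fibered of genus two. We will prove:

\begin{mainthm}[\cite{Rei}]\label{thm:lspace}
Every genus-two L-space knot in $\PP$ whose exterior is irreducible is isotopic to $\KK$.
\end{mainthm}

The difficulty lies in excluding hyperbolic knots. Following Baldwin--Hu--Sivek \cite{BHS}, one turns this into a question about surface dynamics.

\begin{defn}
A hyperbolic fibered knot is \textit{fixed-point-free}, or FPF, if the pseudo-Anosov representative $\psi_h$ of its monodromy $h$ fixes no interior point of the fiber.
\end{defn}

Write $c(K)$ for the fractional Dehn twist coefficient of a fibered knot $K$. The next theorem is due to \cite{Rei} for $\PP$, and to \cite{FRW} for $S^3$.

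\begin{mainthm}\label{thm:FPF}
No genus-two, hyperbolic, fibered knot $K$ in $\PP$ or $S^3$ with $c(K)\neq0$ is FPF.
\end{mainthm}

We will deduce both theorems from one statement, in which the ambient manifold matters only through its homology.

\begin{mainthm}\label{thm:main}
Let $K$ be a genus-two, hyperbolic, fibered knot in an integer homology sphere. Suppose that $K$ is FPF and $c(K)\notin\zz$. Then the unstable foliation of $\psi_h$ has an orientation which $\psi_h$ preserves, and
\[\Delta_K(t)=t^4-t^3-t^2-t+1.\]
\end{mainthm}

The proof in \cite{Rei} treats four singularity types separately. Two are handled by results of \cite{FRW}, which rest on a classification of train track maps and on the classification of genus-two maps of least dilatation. The other two need a carrying theorem from \cite{FRW}, a folding automaton, and a long case analysis of train track maps. The braids which survive are then eliminated using invariants of their closures. We use none of these ingredients: our replacement for the train track arguments of both papers is Section \ref{sec:nonor}. Those arguments do give something that ours does not, namely explicit lists of FPF maps whose open books are not homology spheres.

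Several of our steps have precedents. The hyperelliptic symmetry in subsection \ref{sec:hyp} comes from \cite{BHS}. The computation of $\Delta_K$ in the orientable case follows \cite[Proposition 3.3]{FRW}. Guo \cite{Guo} and Schmalian--Sivek \cite{SS} recently combined real roots of $\Delta_K$ with the Gabai--Oertel theorem to study lens space surgeries, much as we do for Theorem \ref{thm:FPF}. Testing a singularity type against the Lefschetz numbers of iterates and their lifts is a method of Lanneau--Thiffeault \cite{LT}; see also \cite[Proposition 2.5]{TZ} for the index count on a sphere. As far as we know, the auxiliary sphere below and the use of Brouwer's lemma are new to this problem.

\subsection{Outline of the argument for Theorem \ref{thm:main}}

Collapsing the boundary of the fiber turns $\psi_h$ into a pseudo-Anosov map $f$ of the closed genus-two surface, with a single fixed point. This map descends through the hyperelliptic involution to a map $\varphi$ of the sphere. The zeros of the invariant quadratic differential lie over two points $z_1,z_2$ of the sphere. If $z_1=z_2$, the foliations are orientable, and the theorem follows by looking at the real roots of $\Delta_K$. This is Theorem \ref{thm:or}.

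The case $z_1\neq z_2$ is excluded in Theorem \ref{thm:nonor}. The double cover of the sphere branched at $z_1$ and $z_2$ is again a sphere, so both lifts of $\varphi$ have Lefschetz number 2. Because $K$ is FPF, the fixed points of one lift all have positive index, while those of the other have non-positive index away from $z_1$ and $z_2$. With no cancellation available, $\varphi$ has almost no fixed points. We then take the first iterate $\varphi^N$, with $N$ a power of two, which has a new fixed point. Brouwer's lemma shows that all the new fixed points of $f^N$ have index $+1$. This makes the Lefschetz number of $f^N$ larger than $\Delta_K$ allows.

\section{Background and setup for the proof of Theorem \ref{thm:main}}

\subsection{Pseudo-Anosov maps, fibered knots, and Floer theory}

\subsubsection{Prongs and fixed point indices}

All our surface homeomorphisms preserve orientation. We allow pseudo-Anosov maps to have 1-pronged singularities. A \textit{prong} at a point is the germ of an unstable half-leaf issuing from that point; a non-singular point has two prongs. At a $k$-pronged fixed point, a pseudo-Anosov map $g$ rotates the prongs, and the fixed point index is
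\begin{equation}\label{eq:index}
\begin{cases}1-k&\text{if $g$ fixes the prongs,}\\ 1&\text{if $g$ moves the prongs.}\end{cases}
\end{equation}
In particular, an index is never larger than 1, and a 1-pronged fixed point has index 0. On a closed surface, the indices sum to the Lefschetz number $L(g)=2-\tr g_*$, where $g_*$ is the action on $H_1$. On a sphere, $L(g)=2$.

We will also use the standard fact that $|\Fix(g^n)|\to\infty$ as $n\to\infty$. It holds because $g$ has a Markov partition with primitive transition matrix \cite{FLP}. Our last dynamical tool is classical.

\begin{thm}[Brouwer's lemma; see {\cite[Proposition 1.3]{Franks}}]\label{thm:brouwer}
Let $H$ be an orientation-preserving homeomorphism of the plane whose fixed points are isolated. If $H$ exchanges two distinct points, then $H$ has a fixed point of positive index.
\end{thm}

Franks states this for periodic disk chains; small disks around the two points form such a chain.

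\subsubsection{Fibered knots, and Theorem \ref{thm:FPF} from Theorem \ref{thm:main}}

Let $K$ be a fibered knot in an integer homology sphere $Y$, with fiber $S$ and monodromy $h$. Let $\psi_h$ be the Nielsen--Thurston representative of $h$; it is pseudo-Anosov exactly when $K$ is hyperbolic. Collapsing $\partial S$ to a point $p$ gives a closed surface $\Sigma$, and $\psi_h$ induces a homeomorphism $f:\Sigma\to\Sigma$ fixing $p$. We have
\[\Delta_K(t)=\det(tI-f_*),\qquad \Delta_K(1)=\pm1.\]

Suppose $K$ is hyperbolic, and let $k$ be the number of prongs at $p$. Then $c(K)=m/k$ for an integer $m$, and $f$ rotates the prongs at $p$ by $m$ steps. So $c(K)\notin\zz$ exactly when $f$ moves these prongs, and $K$ is FPF exactly when $\Fix(f)=\{p\}$.

\begin{thm}\label{thm:lam}
In this situation, $\pi_1(Y)$ is infinite if either (i) $|c(K)|\geq1$, or (ii) $|m|\geq2$.
\end{thm}

In case (i), $Y$ has a taut foliation \cite{Roberts}, \cite[Theorem 1.2]{HKM}, and Novikov's theorem applies. Case (ii) is due to Gabai--Oertel \cite[Theorems 5.3 and 6.1]{GO}. Here $|m|$ is the intersection number of the meridian with the degeneracy locus, counted with all of its parallel components, so the suspended lamination is essential in $Y$.

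\begin{proof}[Proof of Theorem \ref{thm:FPF} from Theorem \ref{thm:main}]
Suppose $K$ is FPF and $c(K)\neq0$. As $\pi_1(Y)$ is finite, Theorem \ref{thm:lam} gives $m=\pm1$ and $k\geq2$. Hence $c(K)\notin\zz$, and by Theorem \ref{thm:main}, $f$ preserves an orientation of its unstable foliation. The prongs at $p$ then point alternately inward and outward, so $f$ cannot rotate them by one step.
\end{proof}

\subsubsection{Floer-theoretic input, and Theorem \ref{thm:lspace} from Theorem \ref{thm:main}}

We need the following known results.

\begin{thm}\label{thm:hfk}
Let $K$ be an L-space knot of genus $g\geq1$ in $Y=S^3$ or $\PP$, with irreducible exterior.
\begin{itemize}
\item Each $\widehat{\mathit{HFK}}(Y,K,i)$ has rank at most one, and the non-zero coefficients of $\Delta_K$ alternate in sign (\cite{OSlens,OSrat}; see \cite{Tange} for $\PP$).
\item $K$ is fibered \cite{Ni07}, and $\widehat{\mathit{HFK}}(Y,K,g-1)$ has rank exactly one \cite{BV}.
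\item If $K$ is hyperbolic, then $K$ is FPF (\cite[Theorem 1.1]{Ni23}; see also \cite{BHS,GS}).
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:lspace} from Theorem \ref{thm:main}]
Let $K$ be as in Theorem \ref{thm:hfk}, with $g=2$. The two highest and two lowest coefficients of $\Delta_K$ are $\pm1$. The middle one is also non-zero, since $\Delta_K(1)$ is odd. Therefore
\[\Delta_K(t)=t^4-t^3+t^2-t+1.\]
The eigenvalues of $f_*$ are thus the primitive tenth roots of unity, and those of $f_*^2$ are the primitive fifth roots. In particular, neither map preserves a proper non-zero subspace of $H_1(\Sigma;\mathbb{Q})$. We go through the Nielsen--Thurston types.

Suppose $h$ is pseudo-Anosov. Then $p$ is the only fixed point of $f$, so its index is $L(f)=1$. By \eqref{eq:index}, $f$ moves the prongs at $p$, so $c(K)\notin\zz$. Now Theorem \ref{thm:main} gives a different Alexander polynomial, a contradiction.

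Suppose $h$ preserves a non-empty multicurve of essential, non-peripheral curves. (Here we follow \cite{Rei} in using the irreducibility of $\Delta_K$.) The curves span an invariant isotropic subspace of $H_1$, which must be zero. So each curve separates, and cuts off a one-holed torus. These tori are disjoint, so there are at most two, and $h^2$ preserves each. Then $f_*^2$ has an invariant two-dimensional subspace, a contradiction.

So $\psi_h$ is periodic. Finite-order maps act faithfully on $H_1(\Sigma)$, so $f$ has order ten. The fixed points of its non-trivial powers have index 1, and $L(f)=1$, $L(f^2)=3$, $L(f^5)=6$. Apart from $p$, the non-free orbits of $f$ are therefore one of length two and one of length five. Suspending $\psi_h$ gives a Seifert fibration of the exterior of $K$ with exactly two exceptional fibers, of orders 5 and 2. A fiber on the boundary meets $S$ ten times, so it is not a meridian. Hence the fibration extends over $Y$, with $K$ as a fiber.

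The Seifert fibration of $\PP$ is unique up to isomorphism, and its exceptional fibers have orders 2, 3 and 5 \cite{Seifert}. So when $Y=\PP$, some homeomorphism carries $K$ to $\KK$. Every homeomorphism of $\PP$ is isotopic to the identity \cite{BO}.
\end{proof}

When $Y=S^3$, the same proof shows that $K$ is a regular fiber of a Seifert fibration with exceptional fibers of orders 2 and 5, so that $K=T(2,\pm5)$. A knot in $\PP$ with reducible exterior lies in a ball, and its surgeries have the form $\PP\#S^3_r(K)$. Such a sum is an L-space exactly when $S^3_r(K)$ is one. So we also recover:

\begin{cor}[\cite{FRW,Rei}]
The genus-two L-space knots in $S^3$ are $T(2,\pm5)$. Those in $\PP$ are $\KK$ and the knots $T(2,\pm5)$ contained in a ball.
\end{cor}

\subsection{The hyperelliptic quotient}\label{sec:hyp}

For the rest of the paper, $K$ satisfies the hypotheses of Theorem \ref{thm:main}. Thus $\Fix(f)=\{p\}$, and $f$ moves the prongs at $p$. In other words, \textit{$f$ fixes no prong anywhere on $\Sigma$.} Since $L(f)=1$, we have $\tr f_*=1$. By the symmetry of $\Delta_K$,
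\begin{equation}\label{eq:alex}
\Delta_K(t)=t^4-t^3+at^2-t+1,\qquad a=\Delta_K(1)=\pm1.
\end{equation}

There are at least two prongs at $p$, so $f$ has no 1-pronged singularities. Its foliations therefore define a complex structure on $\Sigma$ and a holomorphic quadratic differential $q$, whose horizontal foliation is the unstable one. Write $\Sigma$ as a curve $y^2=F(x)$, with hyperelliptic involution $\iota(x,y)=(x,-y)$. The map $x:\Sigma\to\widehat{\cc}$ is a double cover branched at the six Weierstrass points. As for any holomorphic quadratic differential in genus two,
\[q=Q(x)\,\frac{dx^2}{y^2}\]
for a polynomial $Q$ of degree at most two. In particular, $\iota^*q=q$.

\begin{lem}[cf.\ \cite{BHS}]\label{lem:sym}
The map $f$ commutes with $\iota$, and $p$ is a Weierstrass point. The other five Weierstrass points form a single orbit of $f$, and $q$ does not vanish at them.
\end{lem}

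\begin{proof}
In the flat coordinates of $q$, the derivative of $f$ is $\pm\mathrm{diag}(\lambda,\lambda^{-1})$, where $\lambda>1$ is the dilatation, and that of $\iota$ is $\pm I$. So $\iota f\iota f^{-1}$ is a holomorphic automorphism of $\Sigma$. It acts trivially on homology because $\iota_*=-I$, so it is the identity. Then $\iota(p)$ is fixed by $f$, and hence equals $p$.

Now $f$ permutes the other five Weierstrass points and fixes none. If they are not a single orbit, then two of them are exchanged. Join the images of these two by an arc in $\widehat{\cc}$ avoiding the other branch values. The preimage of the arc is a non-separating curve, whose class in $H_1(\Sigma;\zz/2)$ depends only on the endpoints of the arc. This non-zero class is fixed by $f_*$, which is impossible because $\det(I-f_*)$ is odd.

Finally, $q$ has at most four zeros and $f$ permutes them, so none lies on an orbit of length five.
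\end{proof}

Let $z_1,z_2\in\widehat{\cc}$ be the roots of $Q$, where $\infty$ counts as a root of multiplicity $2-\deg Q$. The zero divisor of $q$ is the pullback of $z_1+z_2$. By Lemma \ref{lem:sym}, the only branch value which can equal some $z_i$ is $x(p)$. Up to relabeling, there are four possibilities:
\begin{center}
\begin{tabular}{c|c|c|c}
$z_1=z_2=x(p)$ & $z_1=z_2\neq x(p)$ & $z_1\neq z_2=x(p)$ & $z_1,z_2,x(p)$ distinct\\
\hline
$(6;\emptyset;\emptyset)$ & $(2;\emptyset;4^2)$ & $(4;\emptyset;3^2)$ & $(2;\emptyset;3^4)$
\end{tabular}
\end{center}
The second row gives the stratum of $\psi_h$ in the notation of \cite{Rei}. Its first entry is the number of prongs at $p$, and its last lists the numbers of prongs at the other singularities, with exponents for repetition.

\section{The strata $(6;\emptyset;\emptyset)$ and $(2;\emptyset;4^2)$}

\begin{subthm}\label{thm:or}
If $z_1=z_2$, then the conclusion of Theorem \ref{thm:main} holds.
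\end{subthm}

\begin{proof}
Here $Q$ is a square, so $q=\omega^2$ for a holomorphic 1-form $\omega$, which orients the unstable foliation. We have $f^*\mathrm{Re}\,\omega=\pm\lambda\,\mathrm{Re}\,\omega$, and the sign is positive exactly when $f$ preserves this orientation. The cohomology class of $\mathrm{Re}\,\omega$ is non-zero, so $\pm\lambda$ is a root of $\Delta_K$. By \eqref{eq:alex}, $\Delta_K(t)>0$ for $t\leq-1$, so the sign is positive. If $a=1$, then $\Delta_K$ has no real roots. Hence $a=-1$.
\end{proof}

\section{The strata $(4;\emptyset;3^2)$ and $(2;\emptyset;3^4)$}\label{sec:nonor}

The following result completes the proof of Theorem \ref{thm:main}.

\begin{subthm}\label{thm:nonor}
The case $z_1\neq z_2$ does not occur.
\end{subthm}

Suppose that it does. Choose coordinates so that $z_1=0$ and $z_2=\infty$, and so that $q=x\,dx^2/y^2$. By Lemma \ref{lem:sym}, $f$ descends to a pseudo-Anosov map $\varphi$ of the $x$-sphere, which preserves the set $\{0,\infty\}$. Call a point of the $x$-sphere \textit{ordinary} if it lies in $\cc^*$ and is not a branch value. The foliations of $\varphi$ have:
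\begin{itemize}
\item two prongs at each ordinary point, and one at each branch value in $\cc^*$;
\item three prongs at $0$;
\item two prongs at $\infty$ in the stratum $(4;\emptyset;3^2)$, and three in the stratum $(2;\emptyset;3^4)$.
\end{itemize}

\subsection{An auxiliary sphere}

Consider the double cover $w\mapsto x=w^2$ of the $x$-sphere by the $w$-sphere. Each iterate $\varphi^n$ has exactly two lifts to the $w$-sphere, which differ by $w\mapsto-w$. They are pseudo-Anosov with respect to the lifted foliations. We call $w$ ordinary if $w^2$ is.

To tell the two lifts apart, let
\[Z=\{(s,w)\in\Sigma\times\cc^*: x(s)=w^2\}.\]
This is an unbranched double cover of $x^{-1}(\cc^*)\subset\Sigma$. It is connected, since a small loop around a point of $x^{-1}(0)$ does not lift to a loop. On $Z$, the 1-form $w\,dx/y$ is a nowhere-vanishing square root of $q$, so it orients the unstable foliation. \textit{Each of the involutions $(s,w)\mapsto(\iota s,w)$ and $(s,w)\mapsto(s,-w)$ reverses this orientation.}

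If $g$ is a lift of $\varphi^n$, then $f^n\times g$ restricts to a homeomorphism of $Z$ preserving the foliation. Call $g$ \textit{positive} if this homeomorphism preserves the orientation of the foliation, and \textit{negative} otherwise. One lift of $\varphi^n$ is positive and the other is negative. The square of either is the positive lift of $\varphi^{2n}$.

\begin{lem}[The sign lemma]\label{lem:sign}
Let $g$ be a lift of $\varphi^n$.
\begin{itemize}
\item[(a)] If $g$ is positive and fixes a prong, then $f^n$ fixes a prong.
\item[(b)] Suppose $g$ is negative and fixes an ordinary point $w$. Then the index of $g$ at $w$ is $+1$ if $f^n$ fixes the two points of $\Sigma$ over $w^2$, and is $-1$ if $f^n$ exchanges them.
\end{itemize}
\end{lem}

\begin{proof}
For (a), represent the prong by a short open segment of ordinary points. Its preimage in $Z$ consists of two segments exchanged by $\iota\times\mathrm{id}$. So exactly one of the two is oriented away from the end at which the prong is based. The map $f^n\times g$ must preserve the germ of that segment, and its projection to $\Sigma$ is a prong fixed by $f^n$.

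For (b), choose $s\in\Sigma$ over $w^2$. The projection from $Z$ to the $w$-sphere is a local homeomorphism at $(s,w)$. If $f^n(s)=s$, then $f^n\times g$ fixes $(s,w)$ and reverses the leaf through it, so $g$ moves the two prongs at $w$. If $f^n(s)=\iota s$, then $(\iota f^n)\times g$ fixes $(s,w)$ and preserves the orientation of that leaf, so $g$ fixes the two prongs at $w$. Now apply \eqref{eq:index}.
\end{proof}

In (b), the index of $g$ at $w$ equals that of $\varphi^n$ at $w^2$. It also equals that of $f^n$ at the points over $w^2$, when these are fixed. This is because neither covering is branched over an ordinary point.

\begin{prop}\label{prop:fix}
The map $\varphi$ fixes $0$ and $\infty$, moves the prongs at both, and has no ordinary fixed point.
\end{prop}

\begin{proof}
Let $g_+$ and $g_-$ be the positive and negative lifts of $\varphi$. Since $f$ fixes no point over an ordinary point, every ordinary fixed point of $g_-$ has index $-1$, by Lemma \ref{lem:sign}(b). Any other fixed point of $g_-$ in $\cc^*$ is 1-pronged, and has index 0. Only $0$ and $\infty$ remain, and each contributes at most 1 to $L(g_-)=2$. So $g_-$ fixes $0$ and $\infty$, moves the prongs at both, and has no ordinary fixed point.

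Since $f$ fixes no prong, neither does $g_+$, by Lemma \ref{lem:sign}(a). So every fixed point of $g_+$ has index 1, and there are exactly $L(g_+)=2$ of them. They are $0$ and $\infty$, because $g_+=-g_-$.

The proposition follows, since a point or prong fixed by $\varphi$ lifts to one fixed by $g_+$ or by $g_-$.
\end{proof}

\subsection{Iterating by powers of two}

Only finitely many points of $\Sigma$ lie over non-ordinary points, while $|\Fix(f^n)|\to\infty$. So we may define $N$ to be the smallest power of two for which $\varphi^N$ has an ordinary fixed point. By Proposition \ref{prop:fix}, $N\geq2$.

\begin{lem}\label{lem:brouwer}
The positive lift of $\varphi^N$ has no ordinary fixed point.
\end{lem}

\begin{proof}
Lift $\varphi^{N/2}|_{\cc^*}$ to a homeomorphism $G$ of $\cc$, using the universal cover $u\mapsto x=e^{2\pi iu}$. Because $\varphi$ preserves orientation and fixes $0$ and $\infty$, we have $G(u+1)=G(u)+1$. So $G$ descends under $u\mapsto w=e^{\pi iu}$ to a lift of $\varphi^{N/2}$, and $G^2$ descends to the positive lift of $\varphi^N$.

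Suppose this positive lift fixes an ordinary point $e^{\pi iu_0}$. Then $G^2(u_0)=u_0+2j$ for some $j\in\zz$. The map $H=G-j$ is another lift of $\varphi^{N/2}|_{\cc^*}$, and $H^2(u_0)=u_0$.

By the choice of $N$, the map $\varphi^{N/2}$ has no ordinary fixed point. Hence $H(u_0)\neq u_0$, and every fixed point of $H$ lies over a branch value in $\cc^*$. Such points are isolated and 1-pronged, so they have index 0. This contradicts Theorem \ref{thm:brouwer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonor}]
Let $M_+$ and $M_-$ be the numbers of ordinary fixed points of $\varphi^N$ of index $+1$ and $-1$, so that $M_++M_->0$. By Lemma \ref{lem:brouwer}, all of these points lift to fixed points of the negative lift of $\varphi^N$. Lemma \ref{lem:sign}(b) now says that over each point counted by $M_+$ there are two fixed points of $f^N$, both of index 1, and over each point counted by $M_-$ there are none. So the ordinary points contribute
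\[M_+-M_-\ \text{ to }L(\varphi^N),\qquad\text{and}\qquad 2M_+\ \text{ to }L(f^N).\]

Next we account for the non-ordinary points, for any power of two $n\geq2$. The five branch values other than $x(p)$ have period five, so $\varphi^n$ fixes none of them. If $z_i$ is 3-pronged, then $\varphi$ rotates its prongs by Proposition \ref{prop:fix}, and so does $\varphi^n$, since $3\nmid n$. The two points of $\Sigma$ over such a $z_i$ are fixed by $f^n$. So a 3-pronged $z_i$ contributes $1$ to $L(\varphi^n)$ and $2$ to $L(f^n)$. It remains to consider $p$.

We will compare these counts with \eqref{eq:alex}, which gives $\tr f_*^2=1-2a$, and so
\begin{equation}\label{eq:L2}
L(f^2)=1+2a\leq3.
\end{equation}

\textit{The stratum $(4;\emptyset;3^2)$.} By Proposition \ref{prop:fix}, $\varphi$ exchanges the two prongs at $x(p)=\infty$. So $\varphi^2$ has index $-1$ there, and the non-ordinary points contribute $1-1=0$ to $L(\varphi^2)=2$. It follows that $N=2$ and $M_+-M_-=2$. The prongs at $\infty$ correspond to pairs of opposite prongs at $p$, so $f$ rotates the four prongs at $p$ by a quarter turn. Thus $f^2$ has index 1 at $p$, and
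\[L(f^2)=1+2+2M_+\geq7.\]
This contradicts \eqref{eq:L2}.

\textit{The stratum $(2;\emptyset;3^4)$.} The point $x(p)$ is 1-pronged, so the non-ordinary points contribute $1+1+0=2$ to $L(\varphi^N)=2$. Hence $M_+=M_-$, and so $M_+\geq1$. Every even power of $f$ fixes the two prongs at $p$, and has index $-1$ there. Therefore
\[L(f^N)=-1+2+2+2M_+\geq5.\]
By \eqref{eq:L2}, we must have $N\geq4$. Then $\varphi^2$ has no ordinary fixed point, so $L(f^2)=-1+2+2=3$, and $a=1$. The eigenvalues of $f_*$ are now the primitive tenth roots of unity, and those of $f_*^N$ are the primitive fifth roots. These sum to $-1$, so $L(f^N)=3$, a contradiction.
\end{proof}

\end{document}
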